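\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{exa}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb C} \def\Z{\mathbb Z} \def\Q{\mathbb Q}
\def\P{\mathbb P} \def\O{\mathcal O} \def\s{\sigma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}

\begin{document}
\title[Bi-canonical representations in arbitrary characteristic]{Bi-canonical representations of automorphisms of Enriques surfaces in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bi-canonical representations of all automorphisms of Enriques surfaces, of finite or infinite order, in every characteristic. Outside characteristic $2$ their orders are $1,2,4$. In characteristic $2$ they are trivial unless the surface is supersingular, and then their orders are exactly $1,3,5,7,9,11,15,17,21,31$. The values $17$ and $31$ come only from automorphisms of infinite order. Over $\C$, the surfaces with a non-trivial representation form one irreducible family of dimension $5$, and those with a representation of order $4$ form one of dimension $2$.
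\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an Enriques surface over an algebraically closed field $k$ of characteristic $p\geq 0$. An automorphism $\s$ of $S$ acts on the line $H^0(\O_S(2K_S))$ by a scalar. The order of this scalar in $k^*$ is the \emph{index} $I(\s)$, and $\s$ is \emph{semi-symplectic} when $I(\s)=1$.

Ohashi \cite{Oh} proved that, over $\C$, a non-semi-symplectic automorphism of \emph{finite order} has $(\mathrm{ord}(\s),I(\s))=(4,2)$, $(8,4)$ or $(8,2)$. Brandhorst and Hofmann \cite{BH} then classified the finite groups acting on complex Enriques surfaces. For complex automorphisms of infinite order, Matsumoto--Ohashi--Rams \cite{MOR} and Brandhorst--Rams--Shimada \cite{BRS} bounded the order of the action on the anti-invariant lattice of the $K3$-cover. In characteristic $2$, the surfaces with finite automorphism group and the numerically trivial automorphisms are classified in \cite{KKM,DM,KS}. Automorphisms of orders $7$ and $11$ appear there.

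Here we determine the possible indices with no assumption on the order of $\s$ or on $p$. The new values occur in characteristic $2$. In the following examples $p=2$ and $S$ is supersingular. They are verified in Section \ref{models}.

\begin{exa}\label{e9}
For $j=7,8$ let $S$ be the Enriques surface birational to
\[y^2=tx^4+t^jx+t^3\]
(see \cite{KS}), and let $\lambda$ be a primitive $(2j-5)$-th root of unity. The automorphism $(t,x,y)\mapsto(\lambda^2t,\lambda x,\lambda^3y)$ has order and index $9$ for $j=7$, and $11$ for $j=8$.
\end{exa}

\begin{exa}\label{e21}
The Enriques surface birational to
\[y^2+t^5y=tx^4+t^6x+t^3\]
has an automorphism of order and index $21$.
\end{exa}

\begin{exa}\label{e15}
Let $\alpha_2$ act on $(\P^1)^3$ by simultaneous translation of the coordinates $u_1,u_2,u_3$, and let $S$ be the quotient of the surface
\[u_1^2u_2^2u_3^2+u_1+\zeta_3u_2+\zeta_3^2u_3=0.\]
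If $\lambda$ has order $15$ and $\lambda^5=\zeta_3^2$, then $(u_1,u_2,u_3)\mapsto(\lambda u_2,\lambda u_3,\lambda u_1)$ induces an automorphism of order and index $15$.
\end{exa}

\begin{exa}\label{e31}
Let $\lambda$ have order $\ell=17$ or $31$, and put $(b_1,b_2,b_3)=(1,\lambda^3,\lambda^6)$. For suitable $c_i,d_i\in k$, the quotient by $\alpha_2$ of
\begin{equation}\label{F}
u_1^2u_2^2u_3^2+\sum_{i\in\Z/3}\bigl(c_iu_{i+1}^2u_{i+2}^2+b_iu_i^2(u_{i+1}+u_{i+2})+d_iu_i^2\bigr)=0
\end{equation}
is an Enriques surface with an automorphism of index $\ell$.
\end{exa}

Our main theorem says that nothing else happens.

\begin{thm}\label{main}
The set of indices $I(\s)$, where $\s$ runs through all automorphisms of all Enriques surfaces over $k$ of a given type, is as follows.
\begin{center}
\begin{tabular}{l||l}
type & indices\\ \hline
$p\neq2$ & $1,2,4$\\
$p=2$, classical or singular & $1$\\
$p=2$, supersingular & $1,3,5,7,9,11,15,17,21,31$
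\end{tabular}
\end{center}
Each value other than $17$ and $31$ is attained by an automorphism of finite order. Every automorphism of index $17$ or $31$ has infinite order.
\end{thm}

\begin{cor}
The image of $\Aut(S)$ in $GL(H^0(\O_S(2K_S)))$ is a finite cyclic group, whose order $I(S)$ appears in the table. The maximum of $I(S)$ is $4$ if $p\ne2$, and $31$ if $p=2$.
\end{cor}

Over $\C$ we also find all surfaces with $I(S)>1$. Examples 1.1 and 1.2 of \cite{Oh} are families of types $(4,2)$ and $(8,4)$, with $5$ and $2$ moduli. Ohashi showed that they contain every automorphism of these types whose $K3$-cover has Picard number $10$. The next theorem assumes nothing on the order or the Picard number.

\begin{thm}\label{loci}
In the moduli space of complex Enriques surfaces, the loci $\{I(S)\geq2\}$ and $\{I(S)=4\}$ are closed and irreducible, of dimensions $5$ and $2$. They are the closures of Ohashi's two families. Moreover, every complex Enriques surface $S$ has an automorphism of finite order and index $I(S)$.
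\end{thm}

By Example \ref{e31}, the last assertion fails in characteristic $2$.

\begin{rem}
Over $\C$ the bound $I(\s)\mid4$ follows quickly from the existence of Borcherds' form of weight $4$ \cite{Bo}. We carry it to classical surfaces in any characteristic by a formula of Kawaguchi--Mukai--Yoshikawa \cite{KMY}. For surfaces without smooth rational curves, Theorem \ref{loci} is closely related to the work of Barth--Peters \cite{BP} and Martin \cite{Mar}; its point is that the other surfaces contribute no new component. We do not classify the \emph{orders} of finite automorphisms in positive characteristic.
\end{rem}

Section \ref{models} constructs the examples and settles the existence part of Theorem \ref{main}. Section \ref{classification} excludes all other indices. Theorem \ref{loci} is proved in Section \ref{characterization}.\\

\noindent{\bf Notation and Conventions:}
An Enriques surface is a smooth projective surface with $K_S\equiv0$ and $\chi(\O_S)=1$; see \cite{BM,CD}. It is \emph{classical} if $H^1(\O_S)=0$, which always holds for $p\neq2$. Otherwise $K_S\sim0$, $h^1(\O_S)=1$, and $\mathrm{Pic}^\tau_S$ is non-reduced of length $2$. Then $S$ is \emph{singular} or \emph{supersingular} according as Frobenius is bijective or zero on $H^1(\O_S)$. The lattice $\Num(S)$ is even of signature $(1,9)$. Root lattices are negative definite, and $\zeta_n$ is a primitive $n$-th root of unity.

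\section{On projective models}\label{models}

For $p\neq2$ one member of Ohashi's second family suffices. The double cover of $\P^1\times\P^1$ given by
\[W^2=Y^4Z^4+\zeta_8^2Z^4-\zeta_8^2Y^4-1\]
is a smooth $K3$ surface, since the right side is bilinear in $Y^4,Z^4$ with non-zero coefficients and determinant $-2$. The involution $(W,Y,Z)\mapsto(-W,-Y,-Z)$ is free. It commutes with the automorphism $(W,Y,Z)\mapsto(\zeta_8W/Z^2,1/Z,Y)$ of order $8$, which multiplies $dY\wedge dZ/W$ by $\zeta_8^{-1}$. This gives index $4$, and its powers give $2$ and $1$.

In the rest of this section $p=2$. Let $\mathcal B=F_*\O_S/\O_S$ be the sheaf of locally exact $1$-forms.

\begin{lem}\label{eta}
Let $S$ be non-classical, and let $a=a(\s)$ be the eigenvalue of $\s^*$ on $H^1(\O_S)$.
\begin{enumerate}
\item $\s^*$ acts on $H^0(K_S)$ by $a^{-2}$. Thus $I(\s)$ is the order of $a$.
\item If $S$ is singular, then $a=1$.
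\item If $S$ is supersingular, then $H^0(\mathcal B)$ is spanned by one form $\eta\neq0$, and $\s^*\eta=a^2\eta$. For any genus one fibration $\tau\colon S\to\P^1$ with its double fibre over $\infty$, we may take $\eta=d\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi$ span $H^1(\O_S)$. The class $\xi\cup\xi$ is the obstruction to extending the line bundle $1+\epsilon\xi$ from $k[\epsilon]/\epsilon^2$ to $k[\epsilon]/\epsilon^3$. It is non-zero because $\mathrm{Pic}^\tau_S$ has length $2$. Serre duality gives (1). In (2), the bijectivity of Frobenius gives $a^2=a$.

In (3), the sequence $0\to\O_S\to F_*\O_S\to\mathcal B\to0$ identifies $H^0(\mathcal B)$ with $H^1(\O_S)$, by $c^2\eta\mapsto c\xi$. This proves the first claim. Let $2E$ be the double fibre. Since $h^0(\O_S(E))=1$, we have $H^1(\O_S(E))=0$. So $\xi=(g_i-g_j)$ with local sections $g_i$ of $\O_S(E)$, and $(g_i-g_j)^2=f_i-f_j$ with $f_i$ regular and $\eta=df_i$. The functions $g_i^2+f_i$ glue to an element of $H^0(\O_S(2E))=\langle1,\tau\rangle$ whose differential is $\eta$.
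\end{proof}

\noindent{\bf Examples \ref{e9} and \ref{e21}.}
Katsura and Sch\"utt \cite[Theorem 1.1]{KS} show that
\[y^2+t^4a_1y=tx^4+t^5a_0x^2+t^6a_2x+t^3,\]
with $a_i\in k[t]$ of degree at most $i$ and $(a_1,a_2)\neq(0,0)$, is birational to a supersingular Enriques surface. The function $t$ is a quasi-elliptic fibration with double fibre at $t=0$. Hence $\eta=d(1/t)$. Birational self-maps of $S$ are biregular, so Example \ref{e9} follows.

For Example \ref{e21}, consider the field $k(u,v,z)$ with $z^2=u^2(u^3+v^3)$ and its derivation $D=\partial_z+v^2\partial_u+u^2\partial_v$. For $\lambda$ of order $21$, the automorphism
\[\s\colon(u,v,z)\mapsto(\lambda^{13}u,\lambda^6v,\lambda z)\]
rescales $D$, so it acts on the subfield $\ker D$. This subfield contains
\[t=(u+v)^2,\quad q=z+\frac1{u+v},\quad r=\frac{u^2+uv+v^2}{u+v},\quad R=u^2.\]
These elements generate $\ker D$, since adjoining $\sqrt t$ to them gives the whole field. They satisfy
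\[tq^2+1=t^2Rr,\qquad tr^2=R^2+Rt+t^2.\]
Put $x=t(r+tq)/R$ and $Y=t^2r/R$. The two relations give $t/R=x^2/t+1+t^2Y$, so $\ker D=k(t,x,Y)$. The second relation, multiplied by $t^3/R^2$, becomes
\[(1+t^7)Y^2+t^5Y=tx^4+t^2x^2+t^3.\]
With $y=(1+t^7)Y+t^4x^2+tx+\zeta_3t^5$ this is the equation of Example \ref{e21}. In $\ker D$ we have $1/t=z^2+q^2$, so $\eta=d(z^2)$ and $\s^*\eta=\lambda^2\eta$. Thus $I(\s)=21$.\\

For the other two examples we use a variant of the quotient construction in \cite[\S3]{BM}.

\begin{lem}\label{222}
Let $X\subset(\P^1)^3$ be defined by a polynomial of tridegree $(2,2,2)$ which contains $u_1^2u_2^2u_3^2$ and is killed by $D=\sum\partial/\partial u_i$. Assume that $X$ has finitely many singular points, and that the orbit $t\mapsto(u_i+t)_i$ of each of them meets $X$ with multiplicity exactly $2$ at $t=0$. Then $S=X/\alpha_2$ is a supersingular Enriques surface, and $\eta=d(u_1^2)=d(u_2^2)=d(u_3^2)$.
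\end{lem}

\begin{proof}
The surface $X$ is connected and normal, and the charts $\{u_i\ne\infty\}$ cover it. Each chart is isomorphic to $\mathbb A^1\times(\P^1)^2$, with translations acting only on the first coordinate $u_i$. There $X$ has an equation in $u_i^2$ and the other two coordinates, and the same equation with $u_i^2$ as a variable defines $S$. The Jacobian criterion and the assumption show that $S$ is smooth.

The map $\pi\colon X\to S$ is an $\alpha_2$-torsor, so $\pi^*\omega_S\simeq\omega_X\simeq\O_X$ and $2\chi(\O_S)=\chi(\O_X)=2$. Hence $S$ is an Enriques surface. As $u_i-u_j\in k(S)$ and $u_i\notin k(S)$, the forms $d(u_i^2)$ glue to a non-zero section of $\mathcal B$. So Frobenius has a kernel on $H^1(\O_S)$.
\end{proof}

\noindent{\bf Example \ref{e15}.}
The singular points are $(\infty,\infty,0)$ and its permutations. The local equation restricts to $t^2$ on their orbits. So Lemma \ref{222} applies, and the automorphism multiplies $\eta$ by $\lambda^2$.\\

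\noindent{\bf Example \ref{e31}.}
We choose the surface $X$ in \eqref{F} so that its projections to $(u_1,u_2)$ and to $(u_2,u_3)$ are the same double plane up to scaling. Put $\theta=\lambda^3$ and $V=\{c\in k^3\mid\sum b_ic_i=0\}$. We take $c,e\in V$ and $d_i=b_i^2e_i$.\\

\noindent{\bf Step 1: smoothness.}
If only $u_1$ is infinite, the local equation has derivative $b_1$ with respect to $u_2$. If $u_1=u_2=\infty$, it has derivative $b_1$ with respect to $1/u_2$. By symmetry $X$ is smooth at infinity. At a finite singular point the three numbers $b_iu_i^2$ have a common value $v$. Since $c,e\in V$, equation \eqref{F} then reads $v^3/(b_1b_2b_3)=0$. So the origin is the only singular point, and Lemma \ref{222} applies when
\begin{equation}\label{smooth}
d_1+d_2+d_3\neq0.
\end{equation}

\noindent{\bf Step 2: the double plane.}
Put $(x,y)=(u_1,u_2)$ and $\gamma_i=\sqrt{c_i}$, and let $P$ be the coefficient of $u_3^2$ in \eqref{F}. Write $\wp(m)=m^2+m$, and choose $m_1,m_2$ with $\wp(m_1)=c_2e_1$ and $\wp(m_2)=c_1e_2$. Set
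\[\begin{split}
w=Pu_3&+\gamma_3x^2y^2+b_3xy+x(b_1b_3e_1+c_1y^2)\\
&+y(b_2b_3e_2+c_2x^2)+b_1m_1x^2+b_2m_2y^2.
\end{split}\]
Multiplying \eqref{F} by $P$ and using $c,e\in V$, we obtain
\begin{equation}\label{plane}
\begin{split}
w^2+(b_1x^2+b_2y^2)w={}&b_1x^4y^3+b_2x^3y^4+J_1x^4y^2+J_2x^2y^4\\
&+b_1b_2\kappa x^2y^2+H_1x^2+H_2y^2,
\end{split}
\end{equation}
where
\begin{gather*}
H_1=b_1^2b_3^2e_1(e_1+e_3),\qquad H_2=b_2^2b_3^2e_2(e_2+e_3),\\
J_1=d_1+c_2(c_2+c_3)+b_1\gamma_3,\qquad J_2=d_2+c_1(c_1+c_3)+b_2\gamma_3,\\
\kappa=\frac{\sum c_id_i+b_3\sum b_i}{b_1b_2}+m_1+m_2.
\end{gather*}
The other choice of $m_1$ replaces $\kappa$ by $\kappa+1$, and $\wp(\kappa)$ is a polynomial in $c,e$.

Shifting the indices of $u,b,c,d,e,\gamma$ by one gives a second equation, in $(u_2,u_3,w')$, with coefficients $H_i',J_i',\kappa'$. Suppose that
\begin{equation}\label{cond}
H_i'=\lambda^8H_i,\qquad J_i'=\lambda^4J_i\quad(i=1,2),\qquad\wp(\kappa')=\wp(\kappa).
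\end{equation}
Then we can arrange $\kappa'=\kappa$, and the substitution
\[(u_2,u_3,w')\mapsto(\lambda u_1,\lambda u_2,\lambda^5w)\]
turns the second equation into $\lambda^{10}$ times \eqref{plane}. It therefore defines an automorphism of $k(X)$. This automorphism rescales $D$, because $k(X)$ is separable over $k(u_2,u_3)$. So it descends to $S$, and it multiplies $\eta$ by $\lambda^2$. It remains to solve \eqref{smooth} and \eqref{cond}.\\

\noindent{\bf Step 3: the equations for $H_i$.}
For $\nu\in k$ define quadratic forms on $V$ by
\[\begin{split}
A_\nu(c)&=c_3(c_1+c_3)+\nu c_2(c_2+c_3),\\
B_\nu(c)&=c_2(c_1+c_2)+\nu c_1(c_1+c_3).
\end{split}\]
Substituting $c_1=\theta c_2+\theta^2c_3$ gives
\begin{equation}\label{AB}
\begin{split}
&B_\nu+\theta A_\nu=(1+\theta)(1+\nu\theta)\bigl(c_2^2+(\theta+\theta^2)c_3^2\bigr),\\
&A_\nu^2=(1+\theta^3)(1+\nu^2\theta)c_3^4\quad\text{when } c_2^2=(\theta+\theta^2)c_3^2.
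\end{split}
\end{equation}
The equations for $H_i$ say that $A_{\lambda^{14}}(e)=B_{\lambda^{14}}(e)=0$. They hold for all multiples $e=\epsilon e^0$ of $e^0=(r,s,1)$, where $r=\theta(s+\theta)$ and
\[s=1+\theta\quad(\ell=17),\qquad s=\sqrt{\theta+\theta^2}\quad(\ell=31).\]
For $\ell=17$ this is immediate from $r=\theta=\lambda^{-14}$. For $\ell=31$ it follows from \eqref{AB} and $\lambda^{28}\theta=1$.\\

\noindent{\bf Step 4: the remaining equations.}
The other three equations in \eqref{cond} are polynomial in $\gamma_2,\gamma_3,\epsilon$. Give these variables the weights $1,1,4$. The parts of highest weight are
\begin{gather*}
A_{\lambda^4}(c)+\epsilon(\theta^2s+\lambda^4r),\qquad
B_{\lambda^4}(c)+\epsilon\theta^2(\theta^2+\lambda^4s),\\
(\theta^{-1}+\theta^{-3})^2\epsilon^2\bigl(\textstyle\sum b_i^2c_ie_i^0\bigr)^2.
\end{gather*}
We claim that their only common zero is the origin. If $\epsilon=0$, then \eqref{AB} gives $c=0$, since $\lambda^3,\lambda^7,\lambda^9,\lambda^{11}\neq1$. If $\epsilon\neq0$, then $c$ is a multiple of $e^0$, since $\sum b_i^2c_ie_i$ is a non-degenerate alternating form on the plane $V$. The relations $A_{\lambda^{14}}(e^0)=B_{\lambda^{14}}(e^0)=0$ imply $B_\nu(e^0)=\lambda^{14}rA_\nu(e^0)$ for all $\nu$. Hence
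\[G=\theta^2(\theta^2+\lambda^4s)+\lambda^{14}r(\theta^2s+\lambda^4r)\]
must vanish. But $G=\theta(\theta+\lambda^4)(1+\theta+\theta^2)$ for $\ell=17$, and $G^2=\lambda^{21}(1+\lambda^5)$ for $\ell=31$. Neither is zero, which proves the claim.

By the claim, the three polynomials define a finite, hence surjective, map $\mathbb A^3\to\mathbb A^3$. So \eqref{cond} has a solution. If it had $\epsilon=0$, the last equation would read
\[\wp(\theta^{-3}+\theta^{-2}+\theta^{-1}+\theta+\theta^2+\theta^3)=0,\]
which forces $\theta^3=1$ or $\theta^7=1$. Thus $\epsilon\neq0$, and
\[d_1+d_2+d_3=\epsilon\theta(1+\theta)(s+\theta+\theta^2)\neq0.\]
This completes Example \ref{e31}.\\

Powers of the examples give the indices $1,3,5,7$. An automorphism of finite order and index $\ell\in\{17,31\}$ would have a power of order $\ell$. This power acts trivially on $\Num(S)$, as $\ell-1>10$. That is impossible, since the group of numerically trivial automorphisms has order at most $11$ (\cite{DM}, \cite[Corollary 1.5]{KS}).

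\section{Classification}\label{classification}

We show that every index appears in the table. Singular surfaces were treated in Lemma \ref{eta}. For classical surfaces the next proposition gives $I(\s)\mid4$, and hence $I(\s)=1$ if $p=2$.

\begin{prop}
If $S$ is classical, then $\Aut(S)$ acts trivially on $H^0(\O_S(8K_S))$.
\end{prop}

\begin{proof}
By Liedtke \cite[Section 3]{Li}, $S$ has a nef line bundle $\mathcal L$ of degree $4$ with the following property. Bases $x$ of $H^0(\mathcal L)$ and $y$ of $H^0(\mathcal L\otimes\omega_S)$ map the canonical $\mu_2$-cover birationally onto a complete intersection of quadrics
\[X'=\{q_i(x)+q_i'(y)=0,\ i=1,2,3\}\subset\P^5.\]
The group $\mu_2$ acts freely on $X'$, so the resultants $R(q)$ and $R(q')$ are non-zero. The induced map $\nu\colon S\to S'=X'/\mu_2$ is a minimal resolution of rational double points. We call $(q,q',\nu)$ a \emph{model} of $S$.

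The projection of $\O_{X'}$ to its invariant part identifies $\omega_{X'}$ with the pullback of $\omega_{S'}$. The square of the residue form $\Omega$ of the three quadrics is $\mu_2$-invariant, so it gives a generator of $H^0(\O_S(2K_S))$. Put
\[\Theta=R(q)R(q')\,\nu^*\Omega^{8}\in H^0(\O_S(8K_S)).\]
Replacing $\nu$ by $\nu\circ\s$ replaces $\Theta$ by $\s^*\Theta$. It therefore suffices to show that $\Theta$ is independent of the model.

Suppose first that $k=\C$ and $S'$ is smooth. By \cite[Theorem 1.2]{KMY},
\[R(q)R(q')\Bigl(\frac{2}{\pi^2}\int_{v}\Omega\Bigr)^8=\Phi^2.\]
Here $v$ is a primitive isotropic anti-invariant $2$-cycle on the $K3$-cover, and $\Phi\neq0$ is the value of Borcherds' function at the period normalized by $v$. The right side does not involve the model, so all smooth models give the same $\Theta$.

In general, models extend along deformations of $S$. Indeed, $\mathcal L$ and a trivialization of $\omega_S^{\otimes2}$ extend because $H^1(\O_S)=H^2(\O_S)=0$. The sections $x,y$ extend because $H^1$ of a nef and big line bundle vanishes. The three relations extend because
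\[\mathrm{Sym}^2H^0(\mathcal L)\oplus\mathrm{Sym}^2H^0(\mathcal L\otimes\omega_S)\to H^0(\mathcal L^{\otimes2})\]
is surjective, with source of dimension $12$ and kernel of dimension $3$. The formation of $\Theta$ commutes with specialization.

A general deformation of a complex Enriques surface has no smooth rational curves, so its models are smooth. This proves the independence over $\C$, and hence in characteristic $0$. Finally, every Enriques surface lifts to characteristic $0$ \cite{Li}. Extending two models to the same lift proves the general case.
\end{proof}

From now on $S$ is supersingular. We study the zeros of $\eta$, which lie under the singularities of the canonical cover. Isolated singularities of the cover were classified by Matsumoto \cite{Mat}. The divisor $A$ below is the conductrix of Ekedahl and Shepherd-Barron \cite{ES}, to whom the next lemma is due. We include a proof, and need neither classification.

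\begin{lem}\label{cond-lem}
The divisorial part of the zeros of $\eta$ has the form $2A$. Let $Z$ be the zero scheme of the induced section $\eta'$ of $\Omega^1_S(-2A)$. If $A=0$, then $Z$ has length $12$. If $A\neq0$, then $Z$ has length $4$, $A^2=-2$, and
\begin{equation}\label{neg}
E^2\leq-2\quad\text{for all }0<E\leq A.
\end{equation}
In particular the support of $A$ is a connected tree of $(-2)$-curves with normal crossings.
\end{lem}

\begin{proof}
At the generic point of a curve $x=0$, take a $2$-basis $x,y$ and write $\eta=d(f_1^2x+f_2^2y+f_3^2xy)$. Then $\eta=(f_1^2+f_3^2y)dx+(f_2^2+f_3^2x)dy$ vanishes to order $2\min\mathrm{ord}(f_i)$.

A regular form which is rationally exact is locally exact, by the Cartier isomorphism. So for $0<E\le A$ the section $\eta\colon\O_S\to\mathcal B$ factors through the injection $\O_S(E)\to\mathcal B$, $h\mapsto h^2\eta$. It follows that $h^0(\O_S(E))=1$. Pulling back the extension $F_*\O_S$ of $\mathcal B$ by $\O_S$, we also see that $H^1(\O_S(-E))\to H^1(\O_S)$ is surjective. Hence $h^1(\O_E)=h^2(\O_S(-E))-1=0$, and $E^2=-2\chi(\O_E)\leq-2$. Finally, the length of $Z$ is $c_2(\Omega^1_S(-2A))=12+4A^2\geq0$.
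\end{proof}

Near $P\in Z$ write $\eta=s^2df$, where $s$ is an equation of $A$ and $f\in k[[x,y]]$ has no square monomials. The length of $Z$ at $P$ is $\mu_P=\dim k[[x,y]]/(f_x,f_y)$. We have $\mu_P=1$ if $f$ contains $xy$, and $\mu_P\geq4$ otherwise. Moreover $\mu_P=4$ exactly when $f$ begins with a cubic form having three distinct factors.

For the rest of this section \emph{we write the group $k^*$ additively}. Multiplication by $2$ is bijective on it. Put $a=a(\s)$.

\begin{lem}\label{local}
Let $P$ be a fixed point of $\s$, and let $\alpha,\beta$ be the eigenvalues on its cotangent space. Then $\alpha+\beta=-2a$. Suppose $P\in Z$, and let $\delta$ be the value of $\s^*s/s$ at $P$. If $\mu_P=1$, then $\delta=2a$. If $\mu_P=4$, then $2\delta=5a$.
\end{lem}

\begin{proof}
The first claim is Lemma \ref{eta} (1). The leading term of $df$ is an eigenvector with eigenvalue $2a-2\delta$. A linear substitution multiplies $d(xy)$ by its determinant, so $\mu_P=1$ gives $2a-2\delta=-2a$. The discriminant of a binary cubic has degree $4$ and weight $6$, so $\mu_P=4$ gives $4(2a-2\delta)=-12a$.
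\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Let $\Lambda=\{1,3,5,7,9,11,15,17,21,31\}$. This set is closed under divisors, so it suffices to show that an element of $\Lambda$ kills $a$. Replacing $\s$ by some $\s^{2^m}$, we may assume that it acts with odd order on the points of $Z$ and on the components of $A$.\\

\noindent{\bf Step 1: simple points outside $A$.}
Suppose that $Z\setminus A$ has exactly $n\geq1$ points with $\mu_P=1$. By Lemma \ref{local} with $\delta=0$, the length of each orbit of such points kills $a$. So $na=0$, and the odd part of $n\leq12$ lies in $\Lambda$. Likewise, if $Z\setminus A$ has exactly $n\geq1$ points with $\mu_P=4$, then $5na=0$ with $n\leq3$. We may therefore assume that $\mu_P\geq5$ for all $P\in Z\setminus A$.\\

\noindent{\bf Step 2: $A=0$.}
Now $Z$ has one or two points. Let $P$ be one of them. It is fixed by $\s$, and $\mu_P\in\{5,6,7,12\}$. Thus $f$ has order $3$ or $4$, since higher order gives $\mu_P\geq16$.

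Take the semisimple part of $\s^*$ in the algebraic group $\Aut(\O_P/\mathfrak m^N)$, with $N$ large, and choose $x,y$ to be eigenvectors. The form $df$ remains an eigenvector with eigenvalue $2a=-\alpha-\beta$. So each monomial $x^iy^j$ of $f$ of degree less than $N$ satisfies
\begin{equation}\label{mono}
(i+1)\alpha+(j+1)\beta=0.
\end{equation}
The ideal $(x^2,y^8)$ has colength $16$ and is stable under differentiation. Hence $f$ contains $y^j$ with $j\in\{3,5,7\}$, or $xy^j$ with $2\leq j\leq7$. After exchanging $x$ and $y$ if necessary, one of the following holds.
\begin{itemize}
\item[(a)] $f$ contains $x^2y$.
\item[(b)] $f$ has order $4$ and contains $x^3y$.
\item[(c)] $f$ contains $x^3$, but neither $x^2y$ nor $xy^2$.
\end{itemize}
Each pair of monomials gives two equations \eqref{mono}, whose determinant kills $\alpha$, $\beta$ and $a$. The odd parts of the determinants are as follows.
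\begin{center}
\begin{tabular}{c||ccc|cccccc}
 & $y^3$&$y^5$&$y^7$&$xy^2$&$xy^3$&$xy^4$&$xy^5$&$xy^6$&$xy^7$\\ \hline
$x^2y$ &5&1&11&5&1&11&7&17&5\\
$x^3y$ &--&11&15&--&3&1&5&3&7\\
$x^3$ &15&23&31&--&7&9&11&13&15
\end{tabular}
\end{center}
Only $23$ and $13$ lie outside $\Lambda$. So we may assume that we are in case (c), and that $f$ contains none of $y^3,y^7,xy^3,xy^4,xy^5$. If $f$ contains $y^5$, then all monomials other than $x^3,y^5$ have higher degree for the weights $(5,3)$, and $\mu_P=8$. If it does not, then $f_x\in(x^2,y^6)$ and $f_y\in\mathfrak m\cdot(x^2,y^6)$, so $\mu_P>12$. Both are impossible.\\

\noindent{\bf Step 3: the components of $A$.}
Let $A\neq0$. Then $Z$ consists of four simple points or of one point with $\mu_P=4$. By Step 1 these points lie on $A$. Put $h=\s^3$ in the first case and $h=\s$ in the second, so that $h$ fixes every point of $Z$. Put $b=a(h)$, which is $3a$ or $a$ respectively.

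For a component $C$ of $A$ put $c(C)=-A\cdot C$. If $E\neq A$ is a connected reduced subdivisor of $A$, then $E^2=-2$, and \eqref{neg} applied to $A-E$ gives
\begin{equation}\label{sum}
\sum_{C\subset E}c(C)\leq1.
\end{equation}
Call $C$ \emph{integral} if $\eta'$ restricts to zero in $\Omega^1_C(-2A)$. We have three facts.
\begin{itemize}
\item[(i)] If $C$ is not integral, then $c(C)\geq1$, and $c(C)\geq2$ if $C$ meets $Z$. Indeed, $\Omega^1_C(-2A)$ has degree $2c(C)-2$.
\item[(ii)] If $C$ is integral, it contains $2c(C)+2$ points of $Z$, where a point with $\mu_P=4$ counts twice. Indeed, $\eta'|_C$ is a non-zero section of $\O_C(-C-2A)$. If $C=\{x=0\}$, then $x$ divides $f_y$ and this section is $f_x(0,y)$. Its order is $1$ or $2$ according as $\mu_P=1$ or $4$, since the leading forms of $f_x,f_y$ are coprime. In the latter case $x$ divides the cubic part of $f$, by Euler's formula.
\item[(iii)] Two integral components meet only at points of $Z$.
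\end{itemize}

\noindent{\bf Step 4: $A$ is reduced.}
Suppose that $Z$ is one point $P$. If $P$ is a node of $A$, then $\delta=\alpha+\beta=-2a$, and Lemma \ref{local} gives $9a=0$. Otherwise we may take $\delta=\alpha$, so $2\alpha=5a$. The power $\s^6$ fixes the three factors of the cubic, so it is a scalar on the cotangent space. Hence $3\alpha=3\beta$, and $15a=6\alpha=-6a$. Thus $21a=0$.

Suppose that $Z$ has four points and $b\neq0$. None of them is a node of $A$, for then $\delta=-2b=2b$. At each of them the eigenvalue of $h$ along $A$ is $-2b-\delta=-4b$. An automorphism of $\P^1$ has opposite eigenvalues at two distinct fixed points, so each component contains at most one point of $Z$. A component $C$ containing one is not integral, by (ii). Then $c(C)\geq2$ by (i), and $A=C$ by \eqref{sum}. So $C$ contains all four points, a contradiction. Hence $3a=0$.\\

\noindent{\bf Step 5: $A$ is not reduced.}
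Now \eqref{sum} holds for all connected reduced $E\leq A$. In particular $c\leq1$, and two components with $c=1$ are disjoint. The support of $A$ is not a chain, because positive roots of type $A_n$ are reduced.

An integral component $C$ with $c(C)=1$ would contain four points of $Z$. A neighbour of $C$ would have $c\leq0$, so it would be integral. By (iii) it would contain exactly one point of $Z$, a simple one, contradicting (ii). So there are three kinds of components:
\begin{center}
\begin{tabular}{c||c|c|c}
$c$ & $1$ & $0$ & $-1$\\ \hline
integral & no & yes & yes\\
meets $Z$ & no & yes & no
\end{tabular}
\end{center}
A component with $c=-1$ meets only components with $c=1$, and at most two of them by \eqref{sum}. A component $C$ with $c=1$ has at most three neighbours. Otherwise its multiplicity is at least $2$, and $2C$ plus four neighbours contradicts \eqref{neg}.

Call a connected component of the union of the curves with $c=0$ a \emph{cluster}. By (ii) and (iii), a cluster is a chain of at most three curves, and of at most two if $Z$ is one point. If there are two clusters, each is a single curve. Components with $c=1$ exist, because $A^2<0$. By (iii), \eqref{sum} and the connectedness of $A$, each cluster meets exactly one other component, and that component has $c=1$.

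Fix a cluster $K$; it is preserved by $h$. Let $C_2$ be its neighbour, and let $C_1\subset K$ be the curve meeting $C_2$. Continue the path $C_1,C_2,\dots$ away from $K$, up to the first curve $C_j$ with $j\geq2$ which does not have exactly two neighbours. Every $C_i$ is preserved by $h$. Let $w_i$ be the eigenvalue of $h$ along $C_i$ at $C_i\cap C_{i+1}$.

If $Z$ has four points, then $h$ fixes three points of $C_1$, so $w_1=0$. If $Z$ is one point $P$, then $h$ fixes one factor of the cubic by (ii), so $h^2$ fixes all three. Then $\alpha=\beta=-b$ at $P$, and $w_1=b$. In both cases Lemma \ref{local} gives $w_{i+1}=w_i+2b$. The eigenvalue along $C_j$ at $C_{j-1}\cap C_j$ is therefore
\[-w_1-2(j-1)b.\]

Suppose that $C_j$ is a branch vertex. A second cluster would be an end of the tree, so $c$ takes the values $1,-1,1,\dots$ on $C_2,\dots,C_j$. Thus $j$ is even and $C_j$ has three neighbours. Since $h$ acts with odd order on the components, it preserves all three, and it is the identity on $C_j$. The path and the two further neighbours span a lattice $D_{j+2}$ in $\Num(S)$, so $j\in\{2,4,6\}$. If $Z$ is one point, then $(2j-1)a=0$, and $a$ is killed by $3$, $7$ or $11$. If $Z$ has four points, then $3(j-1)a=0$, and $a$ is killed by $3$, $9$ or $15$.

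Suppose finally that $C_j$ is an end. As the support of $A$ is not a chain, $K$ has three curves with $C_1$ in the middle, and $Z$ has four points. The support has type $D_n$, so the multiplicity $m$ of $C_1$ in the root $A$ is at most $2$. Since $h$ is the identity on $C_1$, we have $\delta=-2mb$ at a point of $Z\cap C_1$. Lemma \ref{local} gives $(m+1)b=0$, so $9a=0$. This completes the proof. \qed

\section{Characterization}\label{characterization}

Now let $k=\C$. Let $X$ be the $K3$-cover of $S$, with covering involution $\varepsilon$ and period $\omega$. Let $M$ and $N$ be the invariant and anti-invariant sublattices of $H^2(X,\Z)$. We recall the following from \cite{Na,Al}.

Every isometry between the lattices $N$ of two Enriques surfaces extends to their $K3$ lattices. After rescaling the form, $N\otimes\Q$ contains a canonical odd unimodular lattice $L$ of signature $(2,10)$, which in turn determines $N$. The moduli space is the quotient by $O(L)$ of the set of $[\omega]\in\P(L\otimes\C)$ such that $\omega^2=0$, $\omega\cdot\bar\omega>0$, and no $(-1)$-vector of $L$ is orthogonal to $\omega$.

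\begin{lem}\label{torelli}
Let $g$ be an isometry of $H^2(X,\Z)$ which commutes with $\varepsilon$ and satisfies $g\omega=\zeta\omega$. Then $S$ has an automorphism acting on $H^0(\O_S(2K_S))$ by $\zeta^2$. If $g$ has finite order, the automorphism can be chosen of finite order.
\end{lem}

\begin{proof}
Replacing $g$ by $-g$ if necessary, assume that it preserves the positive cone of $M$. Each smooth rational curve on $S$ splits into two disjoint curves on $X$. Let $W_S$ be the group generated by the products of the two corresponding reflections. It commutes with $\varepsilon$, fixes $\omega$, and has the nef cone of $S$ as a fundamental domain in the positive cone.

Let $H\in M$ be ample, and choose $w\in W_S$ with $wgH$ nef. This class is orthogonal to no root of $\mathrm{Pic}(X)$, so it is ample. By the Torelli theorem $wg$ comes from an automorphism of $X$, which descends to $S$.

If $g$ has finite order, it fixes a class $H_0\in M$ in the positive cone. After conjugating by $W_S$, we may assume that $H_0$ is nef. Taking the ray of $H$ close to that of $H_0$, we get $wH_0=H_0$. The automorphism then preserves a class of positive square, so it has finite order.
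\end{proof}

\begin{lem}\label{short}
If the $(-1)$-eigenlattice $E$ of an involution of $L$ is negative definite, then it contains a vector of square $-1$ or $-2$.
\end{lem}

\begin{proof}
Let $E$ have rank $r\leq10$. Its discriminant group is $(\Z/2)^l$ with $l\leq\min(r,12-r)$. If $l=r$, then $E(-1/2)$ is unimodular of rank at most $6$. So it is $\Z^r$, and we are done.

Otherwise we use the Hermite constants $\gamma_r$. We have
\[\gamma_r^r=1,\ 4/3,\ 2,\ 4,\ 8,\ 64/3,\ 64,\ 256\qquad(r=1,\dots,8),\]
and Mordell's inequality gives $\gamma_9\leq2^{8/7}$ and $\gamma_{10}\leq2^{9/7}$. In every case $\gamma_r^r\,2^{\min(r-1,12-r)}<3^r$. So the minimum of $E(-1)$ is less than $3$.
\end{proof}

\begin{prop}\label{pure}
Let $n=4$ or $8$. If some $g\in O(L)$ satisfies $g\omega=\zeta_n\omega$, then $g$ can be chosen so that moreover $g^{n/2}=-1$.
\end{prop}

\begin{proof}
Any such $g$ has finite order. Choose it so that $T=\ker(g^{n/2}+1)$ has maximal rank, and suppose that $K=T^\perp$ has rank $r>0$. The lattice $K$ is negative definite and has no $(-1)$-vectors. Let $R\subset K$ be spanned by the $(-2)$-vectors, and let $W$ be its Weyl group. By maximality,
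\begin{equation}\label{max}
\text{no element of $Wg$ has an eigenvalue of order $n$ on $K$.}
\end{equation}

\noindent{\bf Step 1.}
Multiply $g$ by an element of $W$, and then raise it to a suitable power congruent to $1$ modulo $8$. This does not change $g|_T$, and we may assume that $g$ preserves a Weyl chamber of $R$ and has $2$-power order.

An isometry preserving the chamber cannot negate a root. By Lemma \ref{short}, an isometry of $2$-power order which preserves the chamber and is trivial on $T$ is therefore the identity. Thus $g^n=1$, and $g^{n/2}=1$ on $K$. The same argument applies to $-w_0g^{n/2}$, where $w_0\in W$ is the longest element, so $w_0=-1$ on $K$. Hence $R$ has rank $r$, with components of types $A_1$, $D_{2m}$ $(m\geq2)$, $E_7$, $E_8$.\\

\noindent{\bf Step 2.}
Let $R_0$ be a component whose $g$-orbit has length $d\mid n/2$. For $w\in W(R_0)$, the eigenvalues of $wg$ on the span of the orbit are the $d$-th roots of the eigenvalues of $wg^d$ on $R_0$. By \eqref{max}, no element of $W(R_0)g^d$ has an eigenvalue of order $n/d$ on $R_0$. Taking $w=-1$ excludes $d=n/2$.

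For $R_0=D_{2m}$, this coset consists, in suitable coordinates, of all signed permutations with a given parity of sign changes. So an eigenvalue of order $4$ occurs. One of order $8$ occurs too, unless $m=2$ and $g^d$ is trivial on $R_0$. For $E_7$ and $E_8$ the coset contains $W(D_6)$, so both orders occur. Consequently
\[R=A_1^{r-4s}\oplus D_4^s,\]
where $s=0$ if $n=4$, and $g$ is trivial on each $D_4$.

The isometry $j=g^{n/4}$ is thus trivial on $K$, and $j^2=-1$ on $T$. It acts trivially on $T^*/T\simeq K^*/K$, so $(1-j)T^*\subset T$. Since $x^2=x\cdot(1-j)x$ for $x\in T^*$, we obtain
\begin{equation}\label{disc}
|\det K|\leq2^{(12-r)/2},\qquad x^2\in\Z\ \text{ for all }x\in K^*.
\end{equation}

\noindent{\bf Step 3.}
Let $e=[K:R]$, a power of $2$, so that $|\det K|=2^{r-2s}/e^2$. Each non-zero class of $K/R$ has minimal norm at least $3$ in absolute value. A component $A_1$ contributes $1/2$ to this norm for at most $e/2$ classes, and a component $D_4$ contributes $1$ for at most $3e/4$ classes. Hence $3(e-1)\leq e(r-s)/4$.

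The rank $r$ is even. We get $e=1$ for $r\leq4$, $e\leq2$ for $r=6,8$, and $e\leq4$ for $r=10$. Also $e=1$ for $R=D_4^2$, where all minimal norms are at most $2$. Since $r=6,10$ occur only for $n=4$, the first part of \eqref{disc} excludes $r\geq6$. Thus $K=R$, and the second part excludes components $A_1$.

There remains the case $n=8$, $K=D_4$, $g|_K=1$. Then $(1-g)T^*\subset T$, and equality holds since both have index $4$ in $T^*$. The identity $((1-g)x)^2=2x\cdot(1-g)x$ shows that $T$ is even. It has signature $(2,6)$, so by Milgram's formula the three non-zero classes of $T^*/T$ have odd norm. The same is true for $D_4$. Hence $L$ is even, a contradiction.
\end{proof}

\begin{lem}\label{unique}
For $n=4$ or $8$, the elements $g\in O(L)$ with $g^{n/2}=-1$ whose $\zeta_n$-eigenspace contains a vector with $\omega\cdot\bar\omega>0$ form one conjugacy class.
\end{lem}

\begin{proof}
The form $\sum_{0\le i<n/2}(x\cdot g^iy)\zeta_n^i$ makes $L$ a unimodular hermitian $\Z[\zeta_n]$-lattice of rank $6$ or $3$. Its signatures are prescribed, and it is indefinite at one place. Its determinant is a unit of $\Z$ or $\Z[\sqrt2]$ with prescribed signs, so it is determined up to squares. Since $L$ is odd, the form represents a unit at the prime over $2$. Local unimodular hermitian lattices are classified by rank, determinant and norm ideal \cite{Ja}. Hence the genus is unique.

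Each localization has an orthogonal summand of rank one, so its isometries have all units of norm one as determinants. By strong approximation for the special unitary group \cite{Sh} and Hilbert's Theorem 90, the classes in the genus are then indexed by a quotient of the class group of $\Q(\zeta_n)$. This group is trivial.
\end{proof}

\noindent{\bf Proof of Theorem \ref{loci}.}
Let $n=4$ or $8$, and fix $g$ as in Lemma \ref{unique}. By Lemma \ref{torelli}, Proposition \ref{pure} and Lemma \ref{unique}, the number $n/2$ divides $I(S)$ if and only if the period of $S$ is $O(L)$-equivalent to a point of the ball
\[\{[\omega]\mid g\omega=\zeta_n\omega,\ \omega\cdot\bar\omega>0\}.\]
This ball has dimension $5$ for $n=4$ and $2$ for $n=8$. Its translates are locally finite, because $O(L)$ acts properly discontinuously. So the locus is closed and irreducible of that dimension. It contains Ohashi's family with the same number of moduli \cite[Theorem 1.5]{Oh}, and is therefore its closure.

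For a very general member of that family the $K3$-cover has Picard number $10$. A suitable power of a lift of Ohashi's automorphism then restricts to an element of the class in Lemma \ref{unique}. Hence every element of this class extends to an isometry of finite order of the $K3$ lattice. The last assertion now follows from Lemma \ref{torelli}. \qed

\begin{thebibliography}{99}
\bibitem{Al} D. Allcock, \emph{The period lattice for Enriques surfaces}, Math. Ann. 317 (2000).
\bibitem{BP} W. Barth and C. Peters, \emph{Automorphisms of Enriques surfaces}, Invent. Math. 73 (1983).
\bibitem{BM} E. Bombieri and D. Mumford, \emph{Enriques' classification of surfaces in char.~$p$, III}, Invent. Math. 35 (1976).
\bibitem{Bo} R. Borcherds, \emph{The moduli space of Enriques surfaces and the fake monster Lie superalgebra}, Topology 35 (1996).
\bibitem{BH} S. Brandhorst and T. Hofmann, \emph{Finite subgroups of automorphisms of K3 surfaces}, arXiv:2112.07715.
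\bibitem{BRS} S. Brandhorst, S. Rams and I. Shimada, \emph{On characteristic polynomials of automorphisms of Enriques surfaces}, arXiv:1909.10813.
\bibitem{CD} F. Cossec and I. Dolgachev, \emph{Enriques surfaces I}, Birkh\"auser, 1989.
\bibitem{DM} I. Dolgachev and G. Martin, \emph{Numerically trivial automorphisms of Enriques surfaces in characteristic 2}, arXiv:1709.00971.
\bibitem{ES} T. Ekedahl and N. Shepherd-Barron, \emph{On exceptional Enriques surfaces}, preprint, 2004.
\bibitem{Ja} R. Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962).
\bibitem{KKM} T. Katsura, S. Kondo and G. Martin, \emph{Classification of Enriques surfaces with finite automorphism group in characteristic 2}, arXiv:1703.09609.
\bibitem{KS} T. Katsura and M. Sch\"utt, \emph{Normal forms for quasi-elliptic Enriques surfaces and applications}, \'Epijournal G\'eom. Alg\'ebrique 8 (2024), arXiv:2304.12599.
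\bibitem{KMY} S. Kawaguchi, S. Mukai and K.-I. Yoshikawa, \emph{Resultants and the Borcherds $\Phi$-function}, Amer. J. Math. 140 (2018), arXiv:1308.6454.
\bibitem{Li} C. Liedtke, \emph{Arithmetic moduli and lifting of Enriques surfaces}, J. Reine Angew. Math. 706 (2015), arXiv:1007.0787.
\bibitem{Mar} G. Martin, \emph{Automorphisms of unnodal Enriques surfaces}, arXiv:1908.00049.
\bibitem{Mat} Y. Matsumoto, \emph{Canonical coverings of Enriques surfaces in characteristic 2}, J. Math. Soc. Japan 74 (2022).
\bibitem{MOR} Y. Matsumoto, H. Ohashi and S. Rams, \emph{On automorphisms of Enriques surfaces and their entropy}, arXiv:1707.02563.
\bibitem{Na} Y. Namikawa, \emph{Periods of Enriques surfaces}, Math. Ann. 270 (1985).
\bibitem{Oh} H. Ohashi, \emph{Bi-canonical representations of finite automorphisms acting on Enriques surfaces}, arXiv:1504.00728.
\bibitem{Sh} G. Shimura, \emph{Arithmetic of unitary groups}, Ann. of Math. 79 (1964).
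\end{thebibliography}

\end{document}
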